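\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of the Matrix Expander Chernoff Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of the matrix expander Chernoff bound of Garg, Lee, Song and Srivastava \cite{GLSS18}, with tail probability $d\exp(-(1-\lambda)k\eps^2/4)$. Earlier proofs rest on a multi-matrix Golden--Thompson inequality, obtained by complex interpolation. Ours uses only the classical tools of the independent case: Lieb's concavity theorem and the two-matrix Golden--Thompson inequality. Both are proved from scratch in a short appendix. As a supplement, we show that a one-sided spectral gap gives the same bound.
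\end{abstract}

\section{Introduction}

The average of $k$ independent, bounded, mean zero random variables exceeds $\eps$ with probability $\exp(-\Omega(k\eps^2))$. This is the Chernoff bound, and two of its extensions concern us here. Gillman \cite{Gil98} showed that the samples may be read along a random walk on a graph, at the price of multiplying the exponent by the spectral gap. On an $n$-vertex expander of constant degree, this cuts the number of random bits from $k\log n$ to $\log n+O(k)$. In another direction, Ahlswede and Winter \cite{AW02} and Tropp \cite{Tro12a} showed that independent samples may be $d\times d$ matrices, at the price of multiplying the probability by $d$.

\subsection{The Matrix Expander Chernoff Bound}

Wigderson and Xiao conjectured that both extensions can be made at once. The main theorem of Garg, Lee, Song and Srivastava \cite[Theorem 1.2, restated as Theorem 4.1]{GLSS18} confirms this. We prove it in the following form. As in that paper, a \emph{$\lambda$-expander} is a regular undirected graph whose transition matrix $P$ satisfies $\|Px\|\le\lambda\|x\|$ whenever the entries of $x$ sum to zero.

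\begin{theorem}\label{thm:main}
Let $G$ be a $\lambda$-expander on $V$, where $0\le\lambda<1$. Let $f:V\to\C^{d\times d}$ take Hermitian values, with $\|f(v)\|\le1$ for all $v$ and $\sum_v f(v)=0$. For every $k\ge1$ and $\eps>0$, a stationary random walk $v_1,\dots,v_k$ on $G$ satisfies
\begin{align*}
\Pr\Big[\lambda_{\max}\Big(\frac1k\sum_{j=1}^k f(v_j)\Big)\ge\eps\Big]&\le d\cdot\exp\big(-(1-\lambda)k\eps^2/4\big),\\
\Pr\Big[\lambda_{\min}\Big(\frac1k\sum_{j=1}^k f(v_j)\Big)\le-\eps\Big]&\le d\cdot\exp\big(-(1-\lambda)k\eps^2/4\big).
\end{align*}
\end{theorem}

The explicit bound in \cite{GLSS18} has $d^{2-\pi/4}$ and $80$ in place of $d$ and $4$. It has since been extended to more general Markov chains \cite{QWLPT20,NSW24,Zan26}. Song \cite{Son26} obtained the prefactor $d$ together with the sharp exponent, which is larger than ours by a factor $2/(1+\lambda)$. The simplest earlier argument we know is that of Kachaiev \cite{Kac26}. Our contribution is the proof, not the constants.

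\subsubsection*{Techniques}

As usual, the task is to bound $\E\tr\exp(t\sum_jf(v_j))$. When $d=1$ the exponential factors, and this expectation is the mean of $T^k\mathbf 1$, where $TY=e^{tf}\cdot PY$ is the transfer operator. It then suffices to estimate the norm of $T$. When $d>1$ the exponential does not factor.

All earlier proofs known to us restore the product by a multi-matrix Golden--Thompson inequality, either that of Sutter, Berta and Tomamichel \cite{SBT17} or the variant in \cite{GLSS18}. These inequalities come from the Lie--Trotter formula and complex interpolation of Schatten norms. They produce an average of products of non-Hermitian exponentials, which is then analyzed through a linear operator on a tensor product space. Kachaiev shortens this second stage considerably, but keeps the first.

We never form a product. Instead we let the transfer operator be \emph{nonlinear}. For a function $Y$ from $V$ to the positive definite matrices, put
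\begin{equation}\label{eq:T}
(TY)(v)=\exp\big(tf(v)+\log\,(PY)(v)\big).
\end{equation}
The proof consists of two observations.
\begin{enumerate}
\item[(a)] By Lieb's theorem, the moment generating function is at most the mean trace of $T^kI$.
\item[(b)] By the two-matrix Golden--Thompson inequality, $TY$ is no larger in Frobenius norm than $e^{tf}\cdot PY$, and this norm can be estimated exactly as for scalars.
\end{enumerate}

Removing one summand at a time with Lieb's theorem is Tropp's method for independent sums and martingales \cite{Tro12a}. The use of Golden--Thompson in matrix concentration goes back to \cite{AW02}. Splitting a function into its constant and mean zero parts, as we do in (b), is standard for expander walks; see Healy \cite{Hea08}. What appears to be new is to carry the dependence between steps in the recursion \eqref{eq:T} and to measure its iterates in Frobenius norm. Sections \ref{sec:transfer} and \ref{sec:main} contain the whole proof.

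\subsection{One-Sided Expanders}

The proof in \cite{GLSS18} measures the second eigenvalue in absolute value, as we did above. For scalars it is known that very negative eigenvalues do no harm \cite{Gil98,LP04}. A symmetric version of step (b) shows the same for matrices, so that bipartite graphs are covered too.

\begin{theorem}\label{thm:onesided}
The bounds of Theorem \ref{thm:main} also hold if $G$ is a regular undirected graph and $\lambda\in[-1,1)$ is the second largest eigenvalue of its transition matrix.
\end{theorem}

This supplement is proved in Section \ref{sec:onesided}. It is not needed for Theorem \ref{thm:main}.

\section{Preliminaries}

We write $\E_v$ for the average over a uniform vertex. A walk is \emph{stationary} if $v_1$ is uniform. The spectral norm of a matrix is $\|A\|$, and $\preceq$ is the semidefinite order.

\subsection{Linear Algebra}

\noindent{\bf Matrix-Valued Functions.} Products, exponentials and logarithms of functions $V\to\C^{d\times d}$ are taken pointwise. Such a function is called Hermitian, or positive definite, if all its values are. We set
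\[
\ip XY=\E_v\tr[X(v)^*Y(v)],\qquad \|Y\|_2=\ip YY^{1/2},\qquad (PY)(v)=\sum_uP(v,u)Y(u).
\]
The constant function $I$ has $\|I\|_2=\sqrt d$. The bound $\|f(v)\|\le1$ gives $\|fY\|_2\le\|Y\|_2$. Both $P$ and $T$ map positive definite functions to positive definite functions.

\medskip
\noindent{\bf Expansion.} Let $Y^\parallel$ be the constant function $\E_vY(v)$, and let $Y^\perp=Y-Y^\parallel$. These two parts are orthogonal. On a $\lambda$-expander, the definition applied to each matrix entry gives
\begin{equation}\label{eq:expansion}
(PY)^\parallel=Y^\parallel,\qquad \|(PY)^\perp\|_2\le\lambda\|Y^\perp\|_2 .
\end{equation}

\subsection{Trace Inequalities}

We use two classical facts. Appendix \ref{sec:appendix} proves the first and deduces the second from it.

\begin{theorem}[Lieb {\cite[Theorem 6]{Lie73}}]\label{thm:lieb}
For every Hermitian matrix $H$, the map $Y\mapsto\tr\exp(H+\log Y)$ is concave on positive definite matrices.
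\end{theorem}

\begin{theorem}[Golden--Thompson \cite{Gol65,Tho65}]\label{thm:gt}
Hermitian matrices $A,B$ satisfy $\tr e^{A+B}\le\tr[e^Ae^B]$.
\end{theorem}

\section{A Nonlinear Transfer Operator}\label{sec:transfer}

Fix $t>0$ and let $T$ be given by \eqref{eq:T}. We first show that $T$ controls the moment generating function. Expansion plays no role here.

\begin{lemma}\label{lem:transfer}
For every $k\ge1$, a stationary walk satisfies
\[
\E\tr\exp\Big(t\sum_{j=1}^kf(v_j)\Big)\le\ip I{T^kI}.
\]
\end{lemma}

\begin{proof}
Let $Y_k=T^kI$. We show by induction on $k$ that, for every Hermitian matrix $H$ and every vertex $v$,
\begin{equation}\label{eq:induction}
\E\Big[\tr\exp\Big(H+t\sum_{j=1}^kf(v_j)\Big)\,\Big|\,v_1=v\Big]\le\tr\exp\big(H+\log Y_k(v)\big).
\end{equation}
For $k=1$ the two sides are equal, because $Y_1=e^{tf}$. Now suppose \eqref{eq:induction} holds for $k$. Given $v_1=v$ and $v_2=u$, the sequence $v_2,\dots,v_{k+1}$ is a walk started at $u$. Hence
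\begin{align*}
\E\Big[\tr\exp\Big(H+t\sum_{j=1}^{k+1}f(v_j)\Big)\,\Big|\,v_1=v\Big]
&\le\sum_uP(v,u)\tr\exp\big(H+tf(v)+\log Y_k(u)\big)\\
&\le\tr\exp\big(H+tf(v)+\log\,(PY_k)(v)\big)\\
&=\tr\exp\big(H+\log Y_{k+1}(v)\big),
\end{align*}
where the first step is \eqref{eq:induction} for the matrix $H+tf(v)$, the second is Theorem \ref{thm:lieb}, and the third is the definition of $T$. To finish, take $H=0$ and average over $v$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to see how much one application of $T$ can increase the norm.

\begin{lemma}\label{lem:step}
Under the hypotheses of Theorem \ref{thm:main}, every positive definite function $Y$ satisfies
\[
\|TY\|_2\le e^{t^2/(1-\lambda)}\,\|Y\|_2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S=\sum_{j=1}^kf(v_j)$. Then
\begin{equation}\label{eq:tail}
\Pr[\lambda_{\max}(S)\ge k\eps]\le e^{-tk\eps}\,\E\tr e^{tS}\le e^{-tk\eps}\ip I{T^kI}\le d\cdot\exp\Big(-tk\eps+\frac{kt^2}{1-\lambda}\Big),
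\end{equation}
where the first step is Markov's inequality, the second is Lemma \ref{lem:transfer}, and the third is Cauchy--Schwarz followed by $k$ applications of Lemma \ref{lem:step}. Choose $t=(1-\lambda)\eps/2$. For $\lambda_{\min}$, replace $f$ by $-f$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Since $f$ has mean zero, every function $W$ has $\ip{W^\parallel}{fW^\parallel}=0$. Therefore
\begin{equation}\label{eq:bias}
\ip W{fW}=\ip{W^\perp}{fW}+\ip{W^\parallel}{fW^\perp}\le2\|W^\perp\|_2\|W\|_2 .
\end{equation}
As $T(cY)=c\,TY$ for $c>0$, we may assume $\|Y\|_2=1$. Put $W=PY$ and $b=\|Y^\perp\|_2$. By \eqref{eq:expansion} and \eqref{eq:bias},
\begin{equation}\label{eq:two}
\|W\|_2^2\le1-(1-\lambda^2)b^2,\qquad \ip W{fW}\le2\lambda b .
\end{equation}
On $[-1,1]$ the convex function $e^{2tx}$ lies below its chord, so $e^{2tf}\preceq\cosh(2t)\,(I+\tanh(2t)f)$ at every vertex. Now
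\begin{align*}
\|TY\|_2^2=\E_v\tr\exp\big(2tf(v)+2\log W(v)\big)
&\le\E_v\tr\big[e^{2tf(v)}W(v)^2\big]\\
&\le\cosh(2t)\,\big(\|W\|_2^2+\tanh(2t)\ip W{fW}\big)\\
&\le\cosh(2t)\,\big(1-(1-\lambda^2)b^2+4t\lambda b\big)\\
&\le\cosh(2t)\,\Big(1+\frac{4t^2\lambda^2}{1-\lambda^2}\Big)\\
&\le\exp\Big(2t^2\,\frac{1+\lambda^2}{1-\lambda^2}\Big).
\end{align*}
The first inequality is Theorem \ref{thm:gt}, and the second is the chord bound. The third uses \eqref{eq:two} and $0\le\tanh(2t)\le2t$, the fourth maximizes over $b$, and the fifth uses $\cosh(2t)\le e^{2t^2}$ and $1+x\le e^x$. Finally, $1+\lambda^2\le1+\lambda$ shows that the last expression is at most $\exp(2t^2/(1-\lambda))$.
\end{proof}

\begin{remark}
The function and the expander may change from step to step. Define $T_jY=\exp(tf_j+\log P_jY)$, where $P_j$ governs the move out of $v_j$, and replace $T^kI$ by $T_1\cdots T_kI$.
\end{remark}

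\begin{remark}
We used only that $P$ is stochastic and satisfies \eqref{eq:expansion}. If $\E_v$ denotes the average under a stationary distribution $\pi$, the same proof covers any finite Markov chain, reversible or not, that contracts mean zero functions by a factor $\lambda$ in $L^2(\pi)$. Bounds in this generality appear in \cite{QWLPT20,NSW24}.
\end{remark}

\section{Proof of Theorem \ref{thm:onesided}}\label{sec:onesided}

\begin{proof}
Let $\delta=t^2/(1-\lambda)$. As in \eqref{eq:tail}, it suffices to show $\ip I{T^kI}\le de^{k\delta}$. Define the half step $UY=\exp(tf/2+\log Y)$, so that $T=U^2P$. We will bound the growth of the norm under $UPU$.

\medskip\noindent{\bf A quadratic form.} For a Hermitian function $W$, the spectral gap and \eqref{eq:bias} give
\[
q(W):=\ip W{PW}+t\ip W{fW}\le\|W\|_2^2-(1-\lambda)\|W^\perp\|_2^2+2t\|W^\perp\|_2\|W\|_2\le(1+\delta)\|W\|_2^2 .
\]
Let $A,B$ be Hermitian functions of norm one, and put $M=(A+B)/2$ and $N=(A-B)/2$. As in the Perron--Frobenius argument, write $N=N_+-N_-$ and $|N|=N_++N_-$, where $N_\pm$ are the pointwise positive and negative parts. The trace of a product of two positive semidefinite matrices is nonnegative, so
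\[
\ip{|N|}{P|N|}+\ip N{PN}=2\ip{N_+}{PN_+}+2\ip{N_-}{PN_-}\ge0 .
\]
By the symmetry of $P$ we have $\ip A{PB}=\ip M{PM}-\ip N{PN}$. Also $(A^2+B^2)/2=M^2+|N|^2$. Hence
\begin{equation}\label{eq:bilinear}
\ip A{PB}+\frac t2\ip A{fA}+\frac t2\ip B{fB}\le q(M)+q(|N|)\le1+\delta .
\end{equation}

\noindent{\bf A half step.} Let $Y$ be positive definite and $B=UY/\|UY\|_2$. Let $x_{v,i}$ be an orthonormal eigenbasis of $B(v)$, with eigenvalues $\beta_{v,i}$, so that $\E_v\sum_i\beta_{v,i}^2=1$. We apply Jensen's inequality twice, first in the form $x^*e^Hx\ge e^{x^*Hx}$ for unit vectors $x$. This gives the Peierls--Bogoliubov inequality
\begin{equation}\label{eq:half}
\frac{\|Y\|_2^2}{\|UY\|_2^2}=\E_v\tr e^{2\log B(v)-tf(v)}\ge\E_v\sum_i\beta_{v,i}^2\,e^{-t\,x_{v,i}^*f(v)x_{v,i}}\ge e^{-t\ip B{fB}} .
\end{equation}

\noindent{\bf A full step.} Put $Z=UPUY$ and $A=UZ/\|UZ\|_2$. Since $2\log Z=\log UZ+\log PUY$,
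\[
\|Z\|_2^2\le\ip{UZ}{PUY}\le\|UZ\|_2\|UY\|_2\,e^{\ip A{PB}-1}\le e^\delta\|Z\|_2\|Y\|_2 ,
\]
where the first step is Theorem \ref{thm:gt}, the second is $x\le e^{x-1}$, and the third uses \eqref{eq:half} for both $Y$ and $Z$, and then \eqref{eq:bilinear}. Thus $\|UPUY\|_2\le e^\delta\|Y\|_2$.

Finally, $T^kI=UX$ for $X=(UPU)^{k-1}e^{tf/2}$. Theorem \ref{thm:gt}, Cauchy--Schwarz and the chord bound give
\[
\ip I{T^kI}\le\ip{e^{tf/2}}X\le e^{(k-1)\delta}\,\E_v\tr e^{tf(v)}\le e^{(k-1)\delta}\,d\cosh t\le de^{k\delta},
\]
where the last step holds because $\delta\ge t^2/2$.
\end{proof}

\appendix

\section{Elementary Proofs of the Trace Inequalities}\label{sec:appendix}

The arguments here are known. We include them to show that the whole proof needs only the spectral theorem and calculus. Writing relative entropy as an integral of quadratic forms follows \cite{LR99}, the passage to Lieb's theorem follows \cite{Tro12b}, and the homogeneity argument is from \cite{Lie73}.

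\begin{proof}[Proof of Theorem \ref{thm:lieb}]
For positive definite matrices $X,Y$, let
\[
D(X,Y)=\tr[X\log X-X\log Y-X+Y].
\]
Take spectral decompositions $X=\sum_ia_ix_ix_i^*$ and $Y=\sum_jb_jy_jy_j^*$, and put $c_{ij}=x_i^*y_j$. Every row and column of $(|c_{ij}|^2)$ sums to one. Taylor's formula for $a\log a$ about $b$ therefore gives
\[
D(X,Y)=\sum_{i,j}|c_{ij}|^2\Big(a_i\log\frac{a_i}{b_j}-a_i+b_j\Big)=\int_0^1(1-s)\sum_{i,j}\frac{|c_{ij}|^2(a_i-b_j)^2}{sa_i+(1-s)b_j}\,\mathrm ds\ \ge0 .
\]
The sum inside the integral equals
\[
\max_{Z\in\C^{d\times d}}\Big\{2\operatorname{Re}\tr[Z^*(X-Y)]-s\tr[Z^*XZ]-(1-s)\tr[ZYZ^*]\Big\}.
\]
Indeed, in the coordinates $z_{ij}=x_i^*Zy_j$ the expression in braces is
\[
\sum_{i,j}\Big(2(a_i-b_j)\operatorname{Re}(\overline{z_{ij}}\,c_{ij})-\big(sa_i+(1-s)b_j\big)|z_{ij}|^2\Big),
\]
and each term can be maximized separately. A maximum of linear functions of $(X,Y)$ is convex, so $D$ is jointly convex.

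Now let $W=\exp(H+\log Y)$. Since $D(X,W)\ge0$, with equality at $X=W$,
\[
\tr W=\max_{X\succ0}\big\{\tr W-D(X,W)\big\}=\max_{X\succ0}\big\{\tr[XH]+\tr Y-D(X,Y)\big\}.
\]
The last expression in braces is jointly concave in $(X,Y)$, so its maximum over $X$ is concave in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gt}]
The function $\psi(Y)=\tr\exp(A+\log Y)$ is concave, and $\psi(cY)=c\,\psi(Y)$ for $c>0$. It is therefore superadditive. As $s\to0^+$,
\[
\tr e^A+s\,\psi(Y)\le\psi(I+sY)=\tr\exp\big(A+sY+O(s^2)\big)=\tr e^A+s\tr[e^AY]+O(s^2).
\]
Hence $\psi(Y)\le\tr[e^AY]$. Take $Y=e^B$.
\end{proof}

\end{document}
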